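\documentclass[11pt,reqno]{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb,hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in
\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wt}{wt}
\newcommand{\lie}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bc}{\mathbf C}
\newcommand{\ba}{\mathbf A}
\newcommand{\bs}{\mathbf S}
\newcommand{\be}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\lp}{\le_\Psi}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Global dimension and Koszulity of algebras of invariants]{Global dimension and Koszulity of algebras of invariants attached to sets of roots}
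\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chari and Greenstein attached a family of Koszul algebras of global dimension at most $|\Psi|$ to a set $\Psi$ of positive roots which form a face of the root polytope of a simple Lie algebra $\g$. We compute the global dimension of every member of this family and of the Koszul dual family, and decide exactly when the bound is attained. This is done for any face of the weight polytope of any finite-dimensional module. For standard faces of the root polytope the answer is given by abelian ideals, and outside the cominuscule case it is the number of roots satisfying explicit linear inequalities. We also prove the converse of the Koszulity theorem: an arbitrary set of roots gives a Koszul algebra if and only if it is a face.
\end{abstract}
\maketitle

\section*{Introduction}

This paper concerns the algebras $\bs^\g_\Psi$ and $\be^\g_\Psi$ introduced in \cite{CG1} in the study of graded modules for the truncated current algebra $\g\otimes\bc[t]/(t^2)$. They are built from the symmetric and the exterior algebra of $\g$, and depend on a set of roots $\Psi$, which orders the dominant weights. Suppose that $\Psi$ consists of positive roots and is the set of all roots on a face of the root polytope. Theorem~1 of \cite{CG1} states that both algebras are Koszul, as are their subalgebras attached to the lower sets, upper sets and intervals of this order. In the symmetric case, these subalgebras have global dimension at most $|\Psi|$, with equality for some choice of weights.

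Greenstein \cite{G} observed that Koszulity holds for all interval closed sets of weights, and found presentations in types $A$ and $C$. Chari, Khare and Ridenour \cite[Theorem~1.6]{CKR} removed the positivity assumption and replaced the adjoint representation by any finite-dimensional module. A general Koszul duality for semidirect products was established in \cite{GM}. As far as we know, the strongest statement on the global dimension is that of \cite{CKR}, which is again an upper bound attained for some weights. We also know of no result on Koszulity for sets which are not faces.

We settle both questions. In the full generality of \cite{CKR}, we replace the bound by an exact formula, valid for all weights and also for the exterior algebra. The main points are that a single simple module accounts for the global dimension, and that its projective dimension can be read off from minimal components of tensor products for a Levi subalgebra. For a standard face of the root polytope which is not cominuscule, the formula becomes a count of roots. For other faces of the root polytope it can be as complicated as the non-vanishing problem for Littlewood--Richardson coefficients. Finally, we show that the faces are the only sets of roots for which $\bs^\g_\Psi$ is a Koszul algebra. This converse is proved for the adjoint representation, which is the setting of \cite{CG1}; we do not know if it holds for all modules.

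Some of the ingredients have appeared before. The relevant Ext spaces were identified with tensor product multiplicities in \cite{CG1,CKR}. For standard faces these multiplicities were computed inside the exterior algebra of an abelian ideal in \cite[Theorem~2]{CG2}, and for certain faces in types $B$, $C$ and $D$ Sam \cite{Sa} expressed them through Littlewood--Richardson coefficients. Our reduction to a Levi subalgebra is an elementary relative of the reduction rules of \cite{Re,Ro}. Faces were characterized by additive closure conditions in \cite{CDR,T}, and the last step in our proof of the converse is an argument of that kind.

The results are stated in Section~\ref{MR}. Section~\ref{LEVI} proves the general formula, and Section~\ref{ADJ} evaluates it for the adjoint representation. The converse is proved in Section~\ref{CONV}.

\section{Main results}\label{MR}

All vector spaces are over $\bc$, and $\bz_+$ is the set of non-negative integers.

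\subsection{}
Let $\g$ be a semisimple Lie algebra with Cartan subalgebra $\lie h$, roots $R\supset R^+$, simple roots $\alpha_i$, $i\in I$, and Weyl group $W$. Let $P\supset P^+$ be the integral and the dominant integral weights, $\omega_i$ the fundamental weights, and $(\cdot,\cdot)$ a positive definite $W$-invariant form on the real span of $P$. We write $h_\alpha$ for the coroot of $\alpha$ and $e_i,f_i,h_i$ for the Chevalley generators. The simple module with highest weight $\lambda\in P^+$ is denoted by $V(\lambda)$.

Fix a finite-dimensional $\g$-module $M$, with set of weights $\wt M$. Let $A$ be $S(M^*)$ or $\ext M^*$, and let $A^!$ be $\ext M$ or $S(M)$ respectively. Consider the graded algebra $\ba^\g=\bigoplus_{k\ge0}\bigoplus_{\mu,\lambda\in P^+}1_\mu\ba^\g[k]1_\lambda$, where
$$1_\mu\ba^\g[k]1_\lambda=\Hom_\g(V(\mu),A[k]\otimes V(\lambda)).$$
Here $1_\lambda$ is the identity of $V(\lambda)$, and the product of composable maps $f,g$ is $(1\otimes g)\circ f$ followed by multiplication in $A$.

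\subsection{}
Let $\Psi$ be a non-empty set of non-zero weights of $M$. Write $\mu\lp\lambda$ if $\lambda-\mu\in\bz_+\Psi$, and in that case let $d_\Psi(\mu,\lambda)$ be the least number of elements of $\Psi$, repetitions allowed, with sum $\lambda-\mu$. For $F\subset P^+$ set
$$\ba^\g_\Psi(F)=\bigoplus_{\mu,\lambda\in F,\ \mu\lp\lambda}1_\mu\ba^\g[d_\Psi(\mu,\lambda)]1_\lambda,\qquad \ba^\g_\Psi=\ba^\g_\Psi(P^+).$$
We write $\bs$ or $\be$ for $\ba$ when $A$ is the symmetric or the exterior algebra. For $\nu,\lambda\in P^+$, the symbols ${\lp\lambda}$, ${\nu\lp}$ and $[\nu,\lambda]_\Psi$ stand for the sets of dominant weights lying below $\lambda$, above $\nu$, and between the two. A set $F$ is \emph{interval closed} if it contains $[\nu,\lambda]_\Psi$ whenever it contains $\nu$ and $\lambda$.

For $\xi\in P$ put
$$\max\xi=\max\{(\beta,\xi):\beta\in\wt M\},\qquad \Psi(\xi)=\{\beta\in\wt M:(\beta,\xi)=\max\xi\}.$$
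Following \cite{G}, we call $\Psi$ \emph{extremal} if $\Psi=\Psi(\xi)$ with $\max\xi>0$. In this case $d_\Psi(\mu,\lambda)=(\lambda-\mu,\xi)/\max\xi$, so $\ba_\Psi^\g(F)$ is a subalgebra of $\ba^\g$. The algebras of \cite{CG1} arise for $M=\g\cong\g^*$ and $\Psi\subset R^+$. Those of \cite{CKR} are, in our conventions, the algebras $\bs^\g_{-\Psi}(F)$ for the module $M^*$.

\subsection{}
Let $\Psi=\Psi(\xi)$ be extremal and put $J=\{i\in I:\xi(h_i)=0\}$. Let $\lie l$ be the subalgebra generated by $\lie h$ and the $e_i,f_i$ with $i\in J$. Let $W_J$ be its Weyl group and $w_J$ the longest element of $W_J$. Put
$$\cC=W_JP^+,\qquad \Omega=\{w\alpha_i:w\in W_J,\ i\notin J\}.$$
Since $\Omega$ is a $W_J$-stable set of positive roots,
\begin{equation}\label{cone}
\cC=\{\eta\in P:\eta(h_\alpha)\ge0\text{ for all }\alpha\in\Omega\}.
\end{equation}

The space $M_\Psi=\bigoplus_{\beta\in\Psi}M_\beta$ is an $\lie l$-module. Set $N_\Psi=\dim M_\Psi$ and $\lambda_\Psi=\sum_{\beta\in\Psi}(\dim M_\beta)\beta$. Let $A^!_\Psi$ be the subalgebra of $A^!$ generated by $M_\Psi$. Denote by $\Pi_d$ the set of highest weights of the $\lie l$-module $A^!_\Psi[d]$, and by $\mathcal B_d$ its crystal, with the usual functions $\wt,\ve_i,\varphi_i$. None of these data depends on the weights $\lambda,\nu$ below.

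\begin{thm}\label{T1}
Let $\Psi$ be an extremal set of weights of $M$ and let $\lambda,\nu\in P^+$.
\begin{enumerate}[\rm(i)]
\item $\gldim\ba^\g_\Psi({\lp\lambda})=\sup\{d:\lambda-\kappa\in\cC\text{ for some }\kappa\in\Pi_d\}$.
\item $\gldim\ba^\g_\Psi({\nu\lp})=\sup\{d:\nu+w_J\kappa\in\cC\text{ for some }\kappa\in\Pi_d\}$.
\item If $\nu\lp\lambda$, then $\gldim\ba^\g_\Psi([\nu,\lambda]_\Psi)$ is the largest $d$ for which some $b\in\mathcal B_d$ satisfies
$$\lambda-\nu-\wt b\in\bz_+\Psi,\qquad \varphi_i(b)\le\lambda(h_i)\quad(i\in J).$$
\item For $\ba=\bs$ these three numbers are at most $N_\Psi$, and they are equal to $N_\Psi$ if and only if, respectively,
$$\lambda-\lambda_\Psi\in P^+,\qquad \nu+\lambda_\Psi\in P^+,\qquad \lambda-\nu-\lambda_\Psi\in\bz_+\Psi.$$
\end{enumerate}
\end{thm}

\begin{rem}
Proposition~3.6 in the arXiv version of \cite{CG1} asserts that $\bs_\Psi^\g({\nu\lp})$ always has global dimension $|\Psi|$. By (iv) this is true for dominant $\xi$, but not in general. For $M=\g=\lie{sl}_3$, $\Psi=\{\alpha_1\}$ and $\nu=0$, the algebra is $\bc$. The main theorem of \cite{CG1} is not affected.
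\end{rem}

\subsection{}
Now let $\g$ be simple with highest root $\theta$, let $M=\g$, and let $\Psi=\Psi(\xi)$ with $0\ne\xi\in P^+$. We call such a face \emph{standard}. A subset $\Phi\subset\Psi$ is an \emph{ideal} if it is an upper set for the usual order on roots; its root spaces then span an abelian ideal of the Borel subalgebra. Put
$$\langle\Phi\rangle=\sum_{\beta\in\Phi}\beta,\qquad \Phi_\beta=\{\alpha\in R:\alpha\ge\beta\}\quad(\beta\in\Psi).$$
Let $\gamma_1=\theta,\gamma_2,\dots,\gamma_r$ be Harish-Chandra's sequence: $\gamma_{j+1}$ is the highest root of $\Psi$ strongly orthogonal to $\gamma_1,\dots,\gamma_j$, for as long as there is one.

\begin{thm}\label{T2}
Let $\Psi$ be a standard face and $\lambda\in P^+$.
\begin{enumerate}[\rm(i)]
\item $\gldim\bs^\g_\Psi({\lp\lambda})$ is the largest cardinality of an ideal $\Phi\subset\Psi$ with $\lambda-\langle\Phi\rangle\in\cC$.
\item Suppose that $\Psi$ contains no simple root, and put $n_j=\max\{n\in\bz_+:\lambda-n\gamma_j\in\cC\}$. Then
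\begin{align*}
\gldim\bs^\g_\Psi({\lp\lambda})&=\#\{\beta\in\Psi:\lambda-\langle\Phi_\beta\rangle\in\cC\},\\
\gldim\be^\g_\Psi({\lp\lambda})&=\sum_{j=1}^r\min(n_1,\dots,n_j).
\end{align*}
\end{enumerate}
\end{thm}

The set $\Psi$ contains $\alpha_k$ exactly when $\xi$ is a multiple of $\omega_k$ and $\alpha_k$ has coefficient one in $\theta$. Thus (ii) excludes only the cominuscule case. We show in \ref{cominuscule} that this exclusion is necessary.

\subsection{}\label{examples}
Here is the first formula of (ii) for the classical types, with $\lambda=\sum\lambda_i\ve_i$ in the usual coordinates.
\begin{enumerate}[\rm(a)]
\item Let $\g=\lie{sl}_n$ and $\xi=\omega_a+\omega_{n-b}$ with $a,b\ge1$, $a+b<n$. The global dimension is the number of pairs $1\le i\le a$, $1\le j\le b$ with
$$\lambda_i-\lambda_{a+1}\ge j,\qquad \lambda_{n-b}-\lambda_{n+1-j}\ge i.$$
\item Let $\g=\lie{sp}_{2n}$ and $\xi=\ve_1+\dots+\ve_k$ with $1\le k<n$. It is the number of pairs $1\le i\le j\le k$ with
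$$\lambda_i-\lambda_{k+1}\ge j+1,\qquad \lambda_j-\lambda_{k+1}\ge i.$$
\item Let $\xi=\ve_1+\dots+\ve_k$, where $\g=\lie{so}_{2n}$ and $2\le k<n$, or $\g=\lie{so}_{2n+1}$ and $2\le k\le n$. With $\lambda_{n+1}=0$, it is the number of pairs $1\le i<j\le k$ with
$$\lambda_i-|\lambda_{k+1}|\ge j-1,\qquad \lambda_j-|\lambda_{k+1}|\ge i.$$
\end{enumerate}
Indeed, in (a) the sum $\langle\Phi_\beta\rangle$ for $\beta=\ve_i-\ve_{n+1-j}$ is $(j^i,0,\dots,0,(-i)^j)$, where exponents denote repetition. In (b) and (c) the sum for $\beta=\ve_i+\ve_j$ is $((j\pm1)^i,i^{j-i},0,\dots,0)$.

\subsection{}
In our last result nothing is assumed about the set of roots $\Psi$, so $\bs_\Psi^\g$ is at first only a graded subspace of $\bs^\g$.

\begin{thm}\label{T3}
Let $\g$ be simple, $M=\g$, and let $\Psi$ be any non-empty subset of $R$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Psi$ is extremal.
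\item $\bs^\g_\Psi$ is a subalgebra of $\bs^\g$ and is Koszul.
\item For all $\nu\lp\lambda$ in $P^+$, $\bs^\g_\Psi([\nu,\lambda]_\Psi)$ is a subalgebra of $\bs^\g$ and is Koszul.
\end{enumerate}
\end{thm}

The implications from (i) to (ii) and (iii) are due to \cite{CG1,CKR}; the converses are new.

\section{Reduction to a Levi subalgebra}\label{LEVI}

In this section $M$ is arbitrary and $\Psi=\Psi(\xi)$ is extremal. As in \cite[Lemma~2.3]{CG1}, pairing with $\xi$ gives the following property.
\begin{equation}\label{rigid}
\text{If }\beta_1,\dots,\beta_d\in\wt M\text{ have the same sum as $d$ elements of $\Psi$, then all }\beta_j\in\Psi.
\end{equation}
If $(\alpha,\xi)>0$, then $\g_\alpha M_\Psi=0$. By $\lie{sl}_2$-theory,
\begin{equation}\label{sign}
\alpha\in R,\ (\alpha,\xi)>0\implies\beta(h_\alpha)\ge0\quad\text{for all }\beta\in\Psi.
\end{equation}

\subsection{}\label{prv}
Call $\eta\in P$ \emph{$J$-dominant} if $\eta(h_i)\ge0$ for $i\in J$, and let $V_J(\eta)$ be the corresponding simple $\lie l$-module. For any $\eta\in P$, let $\bar\eta$ be the $J$-dominant element of $W_J\eta$. Thus $\eta\in\cC$ if and only if $\bar\eta\in P^+$.

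We use the following theorem from \cite{PRV}, both for $\lie l$ and for $\g$ (that is, with $I$ in place of $J$). If $X$ is a finite-dimensional weight module and $\lambda,\mu$ are $J$-dominant, then
\begin{equation}\label{PRV}
\Hom_{\lie l}(V_J(\lambda),X\otimes V_J(\mu))\cong\{x\in X_{\lambda-\mu}:e_i^{\mu(h_i)+1}x=0\text{ for all }i\in J\}.
\end{equation}
A vector of weight $\lambda-\mu$ which is killed by $e_i$ or by $f_i$ satisfies the $i$-th condition. In the second case this holds because it is a lowest weight vector for $\lie{sl}_2$ of weight at least $-\mu(h_i)$. Applying this to an extremal vector gives another result of \cite{PRV}:
\begin{equation}\label{minimal}
V_J(\lambda)\text{ occurs in }V_J(\overline{\lambda-\mu})\otimes V_J(\mu).
\end{equation}

\subsection{}\label{res}
Let $B$ be a $\bz_+$-graded algebra with $B[0]=\bigoplus_{\lambda\in F}\bc1_\lambda$ and $B=\bigoplus_{\mu,\lambda} 1_\mu B1_\lambda$. We consider modules $X$ with $X=\bigoplus_\lambda1_\lambda X$, and write $S_\lambda=\bc1_\lambda$ for the simple left module at $\lambda$. As in \cite{BGS}, $B$ is Koszul if each $S_\lambda$ has a graded projective resolution whose $j$-th term is generated in degree $j$. Such a resolution is minimal.

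The left and the right global dimension of $B$ both equal the supremum of the lengths of the minimal resolutions of the $S_\lambda$. Indeed, the minimal graded bimodule resolution of $B$ has terms $B\otimes_{B[0]}\Tor^B_j(B[0],B[0])\otimes_{B[0]}B$, and tensoring it with any module gives a projective resolution of that module.

For dominant weights $\mu\lp\lambda$ put
$$m(\mu,\lambda)=\dim\Hom_\g(V(\lambda),A^![d_\Psi(\mu,\lambda)]\otimes V(\mu)).$$
The next statement is essentially in \cite{CG1,CKR}. We give a proof which covers all the cases we need.

\begin{prop}
Let $F\subset P^+$ be interval closed. Then $B=\ba_\Psi^\g(F)$ is Koszul and
\begin{equation}\label{gl}
\gldim B=\sup\{d_\Psi(\mu,\lambda):\mu,\lambda\in F,\ \mu\lp\lambda,\ m(\mu,\lambda)\ne0\}.
\end{equation}
\end{prop}
\begin{proof}
Put $K_j=A^![j]^*$. The Koszul complex $A\otimes K_\bullet$ is a $\g$-equivariant resolution of the trivial $A$-module. Hence, for $\lambda\in F$, the spaces
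$$P^j=\bigoplus_{\eta\in F,\ \eta\lp\lambda}\Hom_\g\big(V(\eta),A[d_\Psi(\eta,\lambda)-j]\otimes K_j\otimes V(\lambda)\big)$$
form a resolution of $S_\lambda$ by graded left $B$-modules, the $\eta$-summand being in degree $d_\Psi(\eta,\lambda)$.

Decompose $K_j\otimes V(\lambda)$ into simple modules, and suppose that a copy of $V(\mu)$ contributes to the $\eta$-summand. By \eqref{PRV}, $\lambda-\mu$ is a sum of $j$ weights of $M$, and $\mu-\eta$ is a sum of $d_\Psi(\eta,\lambda)-j$ weights of $M$. By \eqref{rigid} we get $\eta\lp\mu\lp\lambda$ and $d_\Psi(\mu,\lambda)=j$. Thus $\mu\in F$ and the contribution is $1_\eta B1_\mu$. Therefore $P^j$ is the direct sum, over $\mu\in F$ with $\mu\lp\lambda$ and $d_\Psi(\mu,\lambda)=j$, of $m(\mu,\lambda)$ copies of $B1_\mu$ generated in degree $j$. Both assertions follow.
\end{proof}

\subsection{}\label{red}
For $J$-dominant weights $\mu,\lambda$, write $\mu\to_d\lambda$ if $V_J(\lambda)$ occurs in $A^!_\Psi[d]\otimes V_J(\mu)$. By \eqref{PRV}, this implies $\mu\lp\lambda$ and $d_\Psi(\mu,\lambda)=d$.

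\begin{lem}
Let $\mu,\lambda\in P^+$, $\mu\lp\lambda$ and $d=d_\Psi(\mu,\lambda)$.
\begin{enumerate}[\rm(i)]
\item $m(\mu,\lambda)\ne0$ if and only if $\mu\to_d\lambda$.
\item Every $J$-dominant $\eta$ with $\mu\lp\eta\lp\lambda$ lies in $P^+$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By \eqref{rigid}, $A^![d]_{\lambda-\mu}=A_\Psi^![d]_{\lambda-\mu}$. This space is killed by $e_i$ if $\xi(h_i)>0$ and by $f_i$ if $\xi(h_i)<0$. So, in the formula \eqref{PRV} for $m(\mu,\lambda)$, the conditions indexed by $i\notin J$ hold automatically. What remains is the formula for the multiplicity of $V_J(\lambda)$ in $A_\Psi^![d]\otimes V_J(\mu)$.

(ii) By \eqref{sign}, $\eta(h_i)\ge\mu(h_i)$ if $\xi(h_i)>0$, and $\eta(h_i)\ge\lambda(h_i)$ if $\xi(h_i)<0$.
\end{proof}

\subsection{}\label{top}
We now show that a greatest element of $F$ determines the global dimension.

\begin{prop}
If $F\subset P^+$ is interval closed and has a greatest element $\lambda$, then
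$$\gldim\ba^\g_\Psi(F)=\sup\{d:\eta\to_d\lambda\text{ for some }\eta\in F\}.$$
\end{prop}
\begin{proof}
Let $\mu,\mu'\in F$ with $\mu\to_d\mu'$. By \eqref{gl} and Lemma~\ref{red}(i), it suffices to find $\eta\in F$ with $\eta\to_d\lambda$.

The element $\gamma=\lambda-\mu'$ is a weight of the $\lie l$-module $S^k(M_\Psi)$, where $k=d_\Psi(\mu',\lambda)$. The set of weights of a finite-dimensional module is saturated, so all weights of $V_J(\bar\gamma)$ are weights of $S^k(M_\Psi)$ and lie in $\bz_+\Psi$. By \eqref{minimal}, $V_J(\lambda)$ occurs in $V_J(\bar\gamma)\otimes V_J(\mu')$, and hence in
$$A^!_\Psi[d]\otimes\big(V_J(\bar\gamma)\otimes V_J(\mu)\big).$$
Thus $\eta\to_d\lambda$ for some constituent $V_J(\eta)$ of $V_J(\bar\gamma)\otimes V_J(\mu)$. Since $\eta-\mu$ is a weight of $V_J(\bar\gamma)$, we have $\mu\lp\eta\lp\lambda$. By Lemma~\ref{red}(ii), $\eta$ is dominant, and so $\eta\in F$.
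\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{T1}]
(i) By Proposition~\ref{top}, it suffices to prove the following for each $\kappa\in\Pi_d$: the module $V_J(\lambda)$ occurs in $V_J(\kappa)\otimes V_J(\eta)$ for some $\eta\in P^+$ if and only if $\lambda-\kappa\in\cC$. If $\lambda-\kappa\in\cC$, we can take $\eta=\overline{\lambda-\kappa}$ by \eqref{minimal}. Conversely, if $\eta$ exists, then $\lambda-\kappa$ is a weight of $V_J(\eta)$ by \eqref{PRV}. Hence $\overline{\lambda-\kappa}\in\eta-\sum_{j\in J}\bz_+\alpha_j$. For $i\notin J$ and $j\in J$ we have $\alpha_j(h_i)\le0$, so $\overline{\lambda-\kappa}(h_i)\ge\eta(h_i)\ge0$. Thus $\lambda-\kappa\in\cC$.

(ii) Replace $(M,\xi)$ by $(M^*,-\xi)$. This preserves $J$, reverses the order, interchanges the arguments of $m$, and replaces $\Pi_d$ by $-w_J\Pi_d$. By \eqref{gl} the global dimension attached to an interval closed set is unchanged, so (ii) follows from (i).

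(iii) By the Littlewood--Richardson rule of \cite{Li}, the multiplicity of $V_J(\lambda)$ in $A^!_\Psi[d]\otimes V_J(\eta)$ is the number of $b\in\mathcal B_d$ with $\wt b=\lambda-\eta$ and $\ve_i(b)\le\eta(h_i)$ for all $i\in J$. Since $\varphi_i(b)=\ve_i(b)+(\wt b)(h_i)$, these inequalities read $\varphi_i(b)\le\lambda(h_i)$, and they force $\lambda-\wt b$ to be $J$-dominant. By Lemma~\ref{red}(ii), this weight then belongs to $[\nu,\lambda]_\Psi$ if and only if $\lambda-\nu-\wt b\in\bz_+\Psi$. Now apply Proposition~\ref{top}.

(iv) The module $\ext^dM_\Psi$ is zero for $d>N_\Psi$. For $d=N_\Psi$ it is one-dimensional of weight $\lambda_\Psi$, so $\lambda_\Psi(h_i)=0$ for $i\in J$ and the $\varphi_i$ vanish on its crystal. The weights $\lambda-\lambda_\Psi$ and $\nu+\lambda_\Psi$ are therefore $J$-dominant, and they lie in $\cC$ exactly when they lie in $P^+$. The assertion follows from (i)--(iii).
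\end{proof}

\section{The adjoint representation}\label{ADJ}

Let $\g$ be simple and $M=\g$. In \ref{chain}--\ref{cominuscule} the face $\Psi$ is standard.

\subsection{}\label{chain}
The following observation reduces arbitrary ideals to principal ones.

\begin{lem}
Let $\alpha\in R\setminus\Psi$. The set $\{\beta\in\Psi:(\beta,\alpha)>0\}$ contains no two orthogonal roots and is totally ordered.
\end{lem}
\begin{proof}
Let $\beta\ne\beta'$ belong to this set. Since $\beta+\beta'\notin R\cup\{0\}$, we have $(\beta,\beta')\ge0$. Suppose that $(\beta,\beta')=0$. Then $\beta-\alpha$ is a root with $(\beta-\alpha,\beta')<0$, so $\beta+\beta'-\alpha\in R\cup\{0\}$. Now \eqref{rigid} gives $\alpha\in\Psi$, a contradiction. Hence $(\beta,\beta')>0$, so $\beta-\beta'$ is a root and $\beta,\beta'$ are comparable.
\end{proof}

\subsection{}
The space $\g_{-\Psi}\oplus\lie l\oplus\g_\Psi$ is a reductive subalgebra of $\g$. In it, $\lie l\oplus\g_\Psi$ is a parabolic subalgebra with abelian nilradical. This nilradical is a simple $\lie l$-module, since an $\lie l$-highest weight vector in it is killed by all the $e_i$. Two classical theorems therefore apply.
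\begin{itemize}
\item (Kostant \cite[Theorem~5.14 and \S8]{Ko}.) The $\lie l$-module $\ext\g_\Psi$ is a sum of simple modules whose highest weight vectors are exterior products of root vectors.
\item (Schmid \cite{Sch}.) The highest weights of $S^d(\g_\Psi)$ are the sums $\sum_jm_j\gamma_j$ with integers $m_1\ge\dots\ge m_r\ge0$ adding up to $d$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T2}]
The exterior product of the root vectors indexed by $\Phi\subset\Psi$ is a highest weight vector if and only if $\Phi$ is an ideal. So (i) follows from Kostant's theorem and Theorem~\ref{T1}(i).

Suppose that $\Psi$ contains no simple root. As $\Psi$ is $W_J$-stable, $\Omega\cap\Psi=\emptyset$. By \eqref{sign}, $\beta(h_\alpha)\ge0$ for $\beta\in\Psi$ and $\alpha\in\Omega$. Call $\Phi\subset\Psi$ \emph{admissible} if $\lambda-\langle\Phi\rangle\in\cC$, that is, if $\langle\Phi\rangle(h_\alpha)\le\lambda(h_\alpha)$ for all $\alpha\in\Omega$. Subsets of admissible sets are admissible.

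Let $\Phi$ be an ideal and $\alpha\in\Omega$. By Lemma~\ref{chain}, the roots of $\Phi$ which do not vanish on $h_\alpha$ form a chain. If this chain is non-empty and $\beta$ is its least element, then $\langle\Phi\rangle(h_\alpha)=\langle\Phi_\beta\rangle(h_\alpha)$. Hence $\Phi$ is admissible if and only if $\Phi_\beta$ is admissible for all $\beta\in\Phi$. It follows that $\{\beta\in\Psi:\Phi_\beta\text{ is admissible}\}$ is an admissible ideal which contains all the others. This proves the first formula in (ii).

The $\gamma_j$ are pairwise orthogonal, so by Lemma~\ref{chain} at most one of them is non-zero on a given $h_\alpha$, $\alpha\in\Omega$. By \eqref{cone}, $\lambda-\sum m_j\gamma_j\in\cC$ if and only if $m_j\le n_j$ for all $j$. The largest non-increasing sequence with this property is $m_j=\min(n_1,\dots,n_j)$. The second formula now follows from Schmid's theorem and Theorem~\ref{T1}(i).
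\end{proof}

\subsection{}\label{cominuscule}
The count of roots can fail in the cominuscule case. Take $\g=\lie{sl}_4$, $\xi=\omega_2$ and $\lambda=(5,3,2,0)$. A weight lies in $\cC$ if its first two coordinates are at least as large as its last two. The five non-empty ideals give, for $\lambda-\langle\Phi\rangle$, the weights
$$(4,3,2,1),\quad(3,3,3,1),\quad(4,2,2,2),\quad(3,2,3,2),\quad(3,1,4,2).$$
Only the first three lie in $\cC$. They come from principal ideals of cardinality $1,2,2$. Thus the count of roots is $3$, while the global dimension is $2$.

\subsection{}
For faces which are not standard, the formula of Theorem~\ref{T1}(i) is at least as complicated as Horn's problem. We write $\pi'$ for the transpose of a partition $\pi$, and $c^\pi_{\sigma\tau}$ for the Littlewood--Richardson coefficients.

\begin{prop}
Let $\sigma,\tau,\pi$ be partitions with $|\sigma|+|\tau|=|\pi|=r\ge1$, padded with zeros to length $r$. Let $\g=\lie{sl}_{3r+2}$, $\xi=(1^r,0,1^r,0,(-1)^r)$ and
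$$\lambda=(\sigma_1+\tau_1,\dots,\sigma_r+\tau_1,\ \tau_1,\ \tau_1,\dots,\tau_r,\ 0,\ -\pi'_r,\dots,-\pi'_1).$$
Then $\Psi=\Psi(\xi)\subset R^+$, and $\gldim\bs^\g_\Psi({\lp\lambda})=r$ if and only if $c^\pi_{\sigma\tau}\ne0$.
\end{prop}
\begin{proof}
The algebra $\lie l$ is block diagonal with blocks of size $r,1,r,1,r$. We have $\g_\Psi=(E_1\oplus E_2)\otimes E_3^*$, where the $E_j$ are the natural modules of the three blocks of size $r$. In particular $\Psi\subset R^+$. By the dual Cauchy formula, $\Pi_d$ consists of the weights
$$\kappa=(\hat\sigma,\ 0,\ \hat\tau,\ 0,\ -\hat\pi'_r,\dots,-\hat\pi'_1),$$
where $\hat\sigma,\hat\tau,\hat\pi'$ have at most $r$ parts, $|\hat\pi|=d$ and $c^{\hat\pi}_{\hat\sigma\hat\tau}\ne0$. The condition $\lambda-\kappa\in\cC$ says that $\hat\sigma\subset\sigma$, $\hat\tau\subset\tau$ and $\hat\pi\subset\pi$. This forces $d\le r$, with equality only if all three inclusions are equalities. Now apply Theorem~\ref{T1}(i).
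\end{proof}

\section{Koszulity and extremal sets}\label{CONV}

Let $\g$ be simple and $M=\g$. If $\Psi$ is extremal, then (ii) and (iii) of Theorem~\ref{T3} hold by Proposition~\ref{res}. We now assume that $\Psi\subset R$ satisfies (ii) or (iii) and prove that it is extremal. We scale the invariant form so that long roots have squared length $2$; in the simply laced case all roots are long. A dominant weight is called \emph{large} if its values on all the $h_i$ are sufficiently large for the purpose at hand.

\subsection{}
We first use only that the spaces $\bs_\Psi^\g([\nu,\lambda]_\Psi)$ are closed under multiplication, which holds under either assumption. The proof below is a version of the familiar fact that fusion operators tend to the identity for large weights (cf.~\cite{EV}).

\begin{lem}
There is a linear function $d$ on the span of $\Psi$ with $d(\beta)=1$ for all $\beta\in\Psi$.
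\end{lem}
\begin{proof}
Give $\g$ and all the $V(\mu)$ Hermitian norms invariant under a compact form of $\g$, and let $v_\mu$ be a highest weight vector of norm one. Choose root vectors $x_\alpha$ such that $x_{-\alpha}$ is adjoint to $x_\alpha$ and dual to it under the invariant form. Let $\rho$ be the half-sum of the positive roots. The action of the Casimir element gives
\begin{equation}\label{cas}
2\sum_{\alpha\in R^+}\|x_\alpha v\|^2=\big(2(\mu+\rho,\eta)-(\eta,\eta)\big)\|v\|^2,\qquad v\in V(\mu)_{\mu-\eta}.
\end{equation}

Let $\beta\in\Psi$ and let $\mu$ be large. By \eqref{PRV} there is an isometric $\g$-map $f:V(\mu-\beta)\to\g\otimes V(\mu)$. Write $w=f(v_{\mu-\beta})=\sum_\eta w_\eta$ with $w_\eta\in\g_{\eta-\beta}\otimes V(\mu)_{\mu-\eta}$. Here $\eta$ runs over a finite set of sums of positive roots which does not depend on $\mu$. For $\alpha\in R^+$ we have $(1\otimes x_\alpha)w=-(x_\alpha\otimes1)w$, and the norm of the right side is bounded independently of $\mu$. By \eqref{cas}, $\|w_\eta\|\to0$ for $\eta\ne0$ as $\min_i\mu(h_i)\to\infty$. Thus $w=y\otimes v_\mu+o(1)$ for a unit vector $y\in\g_{-\beta}$.

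Now let $\beta_1,\dots,\beta_k\in\Psi$ and $\mu_j=\mu_0+\beta_1+\dots+\beta_j$, with $\mu_0$ large. Choose maps $f_j:V(\mu_{j-1})\to\g\otimes V(\mu_j)$ as above. They are isometric, so their composite sends $v_{\mu_0}$ to $y_1\otimes\dots\otimes y_k\otimes v_{\mu_k}+o(1)$, with unit vectors $y_j\in\g_{-\beta_j}$. The image of this vector in $S^k(\g)\otimes V(\mu_k)$ is non-zero. Hence $f_1\cdots f_k$ is a non-zero element of degree $k$ in $1_{\mu_0}\bs_\Psi^\g1_{\mu_k}$, and so $d_\Psi(\mu_0,\mu_k)=k$.

Consequently, equal sums of elements of $\Psi$ have the same number of terms. So the coefficients of any integral linear relation in $\Psi$ add up to zero, and $d$ exists.
\end{proof}

\subsection{}\label{hilb}
For any non-empty $\Psi\subset R$ which admits such a function $d$, put $\Gamma=\bz_+\Psi$ and $b_\gamma=\dim S^{d(\gamma)}(\g)_\gamma$. Define integers $c_\gamma$ by the following identities in the completed semigroup ring of $\Gamma$:
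$$H_\Psi=\sum_{\gamma\in\Gamma}b_\gamma e^\gamma,\qquad H_\Psi^{-1}=\sum_{\gamma\in\Gamma}(-1)^{d(\gamma)}c_\gamma e^\gamma.$$
Say that $\Psi$ is \emph{numerically Koszul} if all $c_\gamma\ge0$. This property is $W$-invariant. Note that
\begin{equation}\label{deg2}
c_\gamma=\#\{(\beta,\beta')\in\Psi^2:\beta+\beta'=\gamma\}-b_\gamma\qquad\text{if }d(\gamma)=2.
\end{equation}
By a \emph{face} of $\Psi$ we mean the subset on which some real linear function attains its maximum.

\begin{lem}
If $\Psi$ satisfies {\rm(ii)} or {\rm(iii)} of Theorem~\ref{T3}, then it is numerically Koszul. Every face of a numerically Koszul set is numerically Koszul.
\end{lem}
\begin{proof}
Fix $\gamma\in\Gamma$ and a large $\lambda$. Let $B$ be $\bs_\Psi^\g$ or $\bs_\Psi^\g([\lambda-\gamma,\lambda]_\Psi)$, according to the assumption. If $\eta,\zeta\in\Gamma$ and $\gamma-\eta-\zeta\in\Gamma$, then \eqref{PRV} gives $\dim1_{\lambda-\eta-\zeta}B1_{\lambda-\eta}=b_\zeta$.

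The algebra $B$ is $\Gamma$-graded, and hence so is the minimal resolution of $S_\lambda$. Since $B$ is Koszul, $B1_{\lambda-\eta}$ can occur only in the term of index $d(\eta)$ of this resolution; let $a_\eta$ be its multiplicity there. Taking Euler characteristics at the idempotent $1_{\lambda-\gamma'}$, we get
$$\sum_{\eta+\zeta=\gamma'}(-1)^{d(\eta)}a_\eta b_\zeta=\delta_{\gamma',0}\qquad\text{whenever }\gamma',\gamma-\gamma'\in\Gamma.$$
These equations determine $a_\gamma$ recursively and give $c_\gamma=a_\gamma\ge0$.

Let $\Psi'$ be a face of $\Psi$. A sum of two elements of $\Gamma$ lies in $\bz_+\Psi'$ if and only if both summands do. So deleting all terms outside $\bz_+\Psi'$ is a ring homomorphism. It sends $H_\Psi$ to $H_{\Psi'}$, which proves the second assertion.
\end{proof}

It remains to show that a numerically Koszul set $\Psi$ is extremal. We fix such a set and denote by $\Lambda$ the set of its long roots.

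\subsection{}\label{long}
Recall that $(\alpha,\delta)\in\{0,\pm1\}$ if $\delta$ is a long root and $\alpha\ne\pm\delta$ is a root. For a short root $\sigma$ put $p=2/(\sigma,\sigma)$, so that $p=3$ in type $G_2$ and $p=2$ otherwise. There is a long root $\delta$ with $(\delta,\sigma)=1$. For any such $\delta$, the element $2\sigma-\delta$ is a root and $p\sigma-\delta=-s_\sigma\delta$ is a long root. If $p=2$, the latter is orthogonal to $\delta$.

In particular $b_{2\sigma}\ge2$, so $\{\sigma\}$ is not numerically Koszul by \eqref{deg2}. By Lemma~\ref{hilb}, no short root is a vertex of the convex hull of $\Psi$. Thus
\begin{equation}\label{hull}
\Psi\text{ is contained in the convex hull of }\Lambda.
\end{equation}

\begin{lem}
\begin{enumerate}[\rm(i)]
\item If $\beta,\beta'\in\Lambda$ are orthogonal and $\gamma=\beta+\beta'$, then $\Psi(\gamma)=\{\alpha\in R:(\alpha,\gamma)=2\}\subset\Psi$.
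\item If $\sigma\in\Psi$ is short and $\g$ is not of type $G_2$, then $\Psi(\sigma)=\{\alpha\in R:(\alpha,\sigma)=1\}\subset\Psi$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $\max\gamma=2$, and $\Psi(\gamma)$ consists of $\beta,\beta'$ and the roots $\alpha$ with $(\alpha,\beta)=(\alpha,\beta')=1$. For such $\alpha$ we have $\gamma-\alpha=-s_\beta s_{\beta'}\alpha$, so $\Psi(\gamma)$ is symmetric about $\gamma/2$. For $\alpha,\alpha'\in\Psi(\gamma)$,
$$(\alpha-\gamma/2,\ \alpha'-\gamma/2)=(\alpha,\alpha')-1.$$
Hence the only possible short root in $\Psi(\gamma)$ is $\gamma/2$, and the long ones differ from $\gamma/2$ by unit vectors with integral scalar products. Therefore $\Psi(\gamma)$ consists of pairs $\gamma/2\pm u_j$, with the $u_j$ orthonormal and orthogonal to $\gamma$, and possibly of $\gamma/2$.

The set $\Psi\cap\Psi(\gamma)$ is a face of $\Psi$. Remove from it every root $\gamma/2+u$ for which $\gamma/2-u\notin\Psi$. The remaining set $\Psi'$ contains $\beta$ and $\beta'$. It is a face of $\Psi\cap\Psi(\gamma)$, defined by minus the sum of the removed vectors $u$. So $\Psi'$ is numerically Koszul.

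By \eqref{rigid}, $H_{\Psi'}$ counts the monomials in the root vectors $x_\alpha$, $\alpha\in\Psi(\gamma)$, whose weight lies in $\bz_+\Psi'$. A monomial has this property if and only if the following two conditions hold:
\begin{itemize}
\item $x_{\gamma/2+u_j}$ and $x_{\gamma/2-u_j}$ have equal exponents, for each pair not in $\Psi'$;
\item $x_{\gamma/2}$ has an even exponent, if $\gamma/2$ is a root not in $\Psi'$.
\end{itemize}
The first condition is necessary because the $u_j$ are orthonormal. For the second, note that the exponent of $x_{\gamma/2}$ in a monomial of weight $\eta$ has the parity of $(\eta,\gamma/2+\sum_ju_j)$, and this number is even on $\Psi'$ when $\gamma/2\notin\Psi'$. The conditions are sufficient because $\gamma\in\bz_+\Psi'$.

Let $q$ be the number of pairs not in $\Psi'$, increased by one if $\gamma/2\in R\setminus\Psi'$. We obtain $H_{\Psi'}^{-1}=(1-e^\gamma)^q\prod_{\alpha\in\Psi'}(1-e^\alpha)$, and so
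$$\sum_{\eta\in\bz_+\Psi'}c_\eta t^{d(\eta)}=(1-t^2)^q(1+t)^{|\Psi'|}.$$
The left side has non-negative coefficients and constant term $1$, so it does not vanish at $t=1$. Hence $q=0$ and $\Psi(\gamma)=\Psi'\subset\Psi$.

(ii) Here $(\sigma,\sigma)=\max\sigma=1$. By \eqref{hull}, $\sigma$ is a convex combination, with positive coefficients, of some roots in $\Lambda$. Each of them has scalar product $1$ with $\sigma$. Let $\delta$ be one of them. As $(\sigma,\delta)=1<(\delta,\delta)$, another one, say $\delta'$, has $(\delta',\delta)\le0$. Then $(\delta',2\sigma-\delta)\ge2$, which forces $\delta'=2\sigma-\delta$. Now apply (i) to $\delta$ and $\delta'$.
\end{proof}

\subsection{}\label{obtuse}
We next exclude obtuse angles.

\begin{lem}
We have $(\beta,\beta')\ge0$ for all $\beta,\beta'\in\Lambda$.
\end{lem}
\begin{proof}
Suppose that $(\beta,\beta')<0$. The element $\gamma=\beta+\beta'$ has $d(\gamma)=2$, so it is non-zero and is not in $\Psi$. It is thus a long root, and $(\gamma,\beta)=(\gamma,\beta')=1$. The space $S^2(\g)_\gamma$ contains $x_\beta x_{\beta'}$ and $\lie h\,x_\gamma$, so $b_\gamma\ge3$. By \eqref{deg2}, there is $\delta\in\Psi\setminus\{\beta,\beta'\}$ with $\gamma-\delta\in\Psi$. Since $\gamma-\delta$ has squared length at most $2$, we get $(\gamma,\delta)=1$.

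Assume first that $\g$ is not of type $G_2$. If $\delta$ is short, then $\gamma\in\Psi(\delta)$. If $\delta$ is long, the equation $(\delta,\beta)+(\delta,\beta')=1$ allows us to assume $(\delta,\beta)=0$, and then $\gamma\in\Psi(\beta+\delta)$. In both cases Lemma~\ref{long} gives $\gamma\in\Psi$, a contradiction.

Let $\g$ be of type $G_2$, with $\alpha_1$ short. Using $W$, we may assume that $\{\beta,\beta'\}=\{\alpha_2,\alpha_2+3\alpha_1\}$. Then $d$ is the coefficient of $\alpha_2$, and the existence of $\delta$ shows that $\Psi=\{\alpha_2+k\alpha_1:0\le k\le3\}$. In the grading of $\g$ by $d$, the pieces $\g(-2),\dots,\g(2)$ have dimensions $1,4,4,4,1$. The part of $H_\Psi$ of degree two counts
$$S^2\g(1)\oplus\g(2)\g(0),$$
and the part of degree three counts
$$S^3\g(1)\oplus\g(2)\g(1)\g(0)\oplus\g(2)^2\g(-1),$$
since all weights of these spaces lie in $\Gamma$. Hence $\sum b_\eta t^{d(\eta)}=1+4t+14t^2+40t^3+\cdots$. The inverse of this series is $1-4t+2t^2+8t^3+\cdots$. So the $c_\eta$ with $d(\eta)=3$ add up to $-8$, a contradiction.
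\end{proof}

\subsection{}
The following proposition finishes the proof of Theorem~\ref{T3}.

\begin{prop}
We have $\Psi=\Psi(\xi)$, where $\xi=\sum_{\beta\in\Lambda}\beta$.
\end{prop}
\begin{proof}
Note that $\xi\ne0$, since $d(\xi)=|\Lambda|>0$ by \eqref{hull}. Applying an element of $W$, we may assume that $\xi$ is dominant. Define $J$ as in Section~\ref{MR}.

We claim that if $\alpha$ is a root and $(\cdot,\alpha)$ takes both signs on $\Lambda$, then $s_\alpha\Lambda=\Lambda$. Let $\beta,\beta'\in\Lambda$ with $(\beta,\alpha)<0<(\beta',\alpha)$. By Lemma~\ref{obtuse}, $\alpha$ is neither $-\beta$ nor $\beta'$. Hence $(\beta,\alpha)=-1$ and $(\beta',\alpha)=1$, which gives
$$s_\alpha\beta+s_\alpha\beta'=\beta+\beta',\qquad (s_\alpha\beta,\beta')=(\beta,\beta')+2/(\alpha,\alpha).$$
If $(\beta,\beta')>0$, the second equation forces $s_\alpha\beta=\beta'$. If $(\beta,\beta')=0$, the first equation and \eqref{rigid} place $s_\alpha\beta$ and $s_\alpha\beta'$ in $\Psi(\beta+\beta')$, which is contained in $\Psi$ by Lemma~\ref{long}(i). The claim follows.

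If $i\in J$, then $(\cdot,\alpha_i)$ either vanishes on $\Lambda$ or takes both signs, so $\Lambda$ is $W_J$-stable. If $i\notin J$, then $s_{\alpha_i}\xi\ne\xi$, so $(\cdot,\alpha_i)$ is non-negative on $\Lambda$. Hence every $J$-dominant element of $\Lambda$ is a dominant long root, that is, equals $\theta$. Thus $\Lambda=W_J\theta$. By \eqref{sign}, the same argument applies to the set of long roots of $\Psi(\xi)$, so this set is $\Lambda$. Now \eqref{hull} gives $\Psi\subset\Psi(\xi)$.

Finally, let $\sigma\in\Psi(\xi)$ be short. As in \ref{long}, write $p\sigma=\delta+\delta'$ with long roots $\delta,\delta'$. Pairing with $\xi$ shows that $p=2$ and $\delta,\delta'\in\Psi(\xi)$. So $\delta$ and $\delta'$ are orthogonal elements of $\Lambda$, and $\sigma\in\Psi(\delta+\delta')\subset\Psi$ by Lemma~\ref{long}(i).
\end{proof}

\end{document}
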